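\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tL}{\widetilde L}
\newcommand{\tH}{\widetilde H}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Floer Cohomology of Torus Fibers and Real Lagrangians\\ by Lifting to $\C^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract }
We give a simpler proof of the theorem of Alston and Amorim that describes the Floer cohomology between the real Lagrangian and a torus fiber of a Fano toric manifold. The pair is replaced by $\R^m$ and a product torus in $\C^m$, taken modulo a finite group of sign changes. There all holomorphic strips are explicit and $\R^m$ bounds no discs, so Hamiltonian invariance follows from classical Floer theory. We also obtain short proofs of the non-vanishing criterion and of the intersection bounds, without the Fano hypothesis.

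\section{Introduction}

The Floer theory of the moment fibers $L_c$ of a compact toric manifold $X$ was worked out by Cho and Oh \cite{CO} and by Fukaya, Oh, Ohta and Ono \cite{toric}. Alston \cite{A} computed the Floer cohomology between the Clifford torus and the real Lagrangian $R$ in odd-dimensional projective spaces. Alston and Amorim \cite{AA} then treated every fiber of every Fano toric manifold. The purpose of this article is to simplify the proof of their theorem.

Let the moment polytope be
$$P=\{a\in\R^n \mid \langle a,v_j\rangle\geq\lambda_j,\ j=1,\dots,m\},$$
with primitive normals $v_j\in\Z^n$. For $c\in\mathrm{int}(P)$ put $E_j=2\pi(\langle c,v_j\rangle-\lambda_j)$. Let $\F$ be the algebraic closure of $\Z_2$, and let $\Lambda$ be the Novikov field of series $\sum a_iT^{\nu_i}$ with $a_i\in\F$ and real $\nu_i\to\infty$. A homomorphism $\rho:\pi_1(L_c)=\Z^n\to\F^*$, written $v\mapsto\rho^v$, determines a rank one local system $\LL_\rho$ on $L_c$. Define
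\begin{equation}\label{complex}
W=\sum_{j=1}^m\rho^{v_j}T^{E_j},\qquad
C=\bigoplus_{\epsilon\in(\Z_2)^n}\Lambda\cdot\epsilon,\qquad
\delta=\sum_{j=1}^m\sqrt{\rho^{v_j}}\,T^{E_j/2}f_j,
\end{equation}
where $f_j$ sends the basis vector $\epsilon$ to the basis vector $\epsilon+v_j$.

\begin{theorem}[{\cite[Theorem 4.3]{AA}}]\label{main}
Let $X$ be Fano and suppose $W=0$. Then $HF(R,(L_c,\LL_\rho);\Lambda)$ is well defined and is isomorphic to the cohomology of $(C,\delta)$.
\end{theorem}

The hard part of the proof in \cite{AA} is to show that the count of strips defines an invariant. The Lagrangians need not be monotone, and $R$ may bound discs of Maslov index one. For this reason that proof passes to the virtual theory of \cite{FOOO} and invokes the unobstructedness theorem for real Lagrangians from \cite{ch8}.

Our observation is that these discs disappear if $X$ is written as a quotient of $\C^m$ and $R$ is lifted to the linear subspace $\R^m$. The fiber lifts to a product of circles $\tL$. A finite group $G$ of sign changes acts on the pair $(\R^m,\tL)$, and the Floer complex in $X$ is the quotient by $G$ of the Floer complex in $\C^m$. In $\C^m$ there are no spheres, $\R^m$ bounds no discs, and the discs on $\tL$ are Blaschke products. So Floer's original argument applies, and it proves the following.

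\begin{theorem}\label{inv}
Let $X$ be any compact toric manifold. Let $H$ be a Hamiltonian on $X$ whose time-one map $\phi$ makes $\phi(R)$ transverse to $L_c$. Counting $G$-orbits of Floer trajectories in $\C^m$ defines an operator $\delta_H$ on
$$C(H)=\bigoplus_{p\in\phi(R)\cap L_c}\Hom(\LL_\rho|_p,\F)\otimes\Lambda$$
with $\delta_H^2=W\cdot\id$. Up to homotopy equivalence, $(C(H),\delta_H)$ is independent of $H$ and of all auxiliary choices. For $H=0$ and the standard complex structure it is the Floer complex of $(R,(L_c,\LL_\rho))$ in $X$, and it equals $(C,\delta)$.
\end{theorem}

This proves Theorem \ref{main} for the complex defined by counting strips, and it supplies the invariance needed for the intersection bounds of \cite{AA}, with no virtual techniques. For $H\neq0$ the trajectories we count lie in $\C^m$, not in $X$. In \cite{AA} the group in Theorem \ref{main} is also interpreted in the sense of \cite{FOOO}. We prove that version too, by checking that the differential is the same. The check uses only the general construction needed to define that group, and not the unobstructedness theorem. Nothing else in the article depends on it.

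Several of our ingredients come from earlier work. Reflecting strips to discs is the method of \cite{A,AA}, and the description of discs by Blaschke products, which we reprove in a few lines, is due to \cite{CO}. Doing Floer theory before taking the quotient is the idea of Frauenfelder \cite{Fr} and of Woodward \cite{Wo}. Woodward's quasimap theory lifts both Lagrangians to their full preimages, which meet along tori. Using $\R^m$ instead keeps the intersections transverse and removes all bubbling on that side. Closest to our argument is the work of Abreu and Macarini \cite{AM}. They write the monotone complex in homogeneous coordinates, and they show that points of $\phi(L_c)\cap R$ lift through a toric reduction in sets of equal size. They use this to transfer bounds from one toric manifold to another. Such a transfer gives nothing from $\C^m$, where $\tL$ is displaceable; it is the $G$-action on the complex that retains the information.

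The article is organized as follows. Section 2 fixes notation. Section 3 computes the Floer complex, and Section 4 proves its invariance. Section 5 contains the applications. Section 6 makes the comparison with the complex of \cite{FOOO}.

\section{Toric Manifolds as Quotients}

We recall the standard construction; see \cite{Gu}. Write $v_j=(v_j^1,\dots,v_j^n)$, and choose the lattice basis so that $v_1,\dots,v_n$ is the standard one. Let $K_\C\subset(\C^*)^m$ be the kernel of $z\mapsto(\prod_jz_j^{v_j^i})_{i=1,\dots,n}$. It is the complexification of a compact torus $K$ with Lie algebra $\kk$. The set
$$N=\{z\in\C^m\mid \text{for some } a\in P,\ \tfrac12|z_j|^2=\langle a,v_j\rangle-\lambda_j\text{ for all }j\}$$
is a level set of the moment map of $K$, and $K$ acts freely on it. Let $U$ be the set of $z\in\C^m$ such that the facets indexed by $\{j\mid z_j=0\}$ have a common point. Then $U\cong N\times\exp(i\kk)$ and
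$$X=N/K=U/K_\C.$$
Let $\Pi:U\to X$ be the projection. It is holomorphic, and $\Pi^*\omega$ agrees on $N$ with the standard form $\omega_0$. The divisors $D_j=\Pi(U\cap\{z_j=0\})$ satisfy $c_1(X)=\sum_j[D_j]$.

Fix $c$ and write $L=L_c$. Its preimage in $N$ is
$$\tL=\{z\mid |z_j|=r_j\text{ for all }j\},\qquad \pi r_j^2=E_j.$$
The functions $x_i=\prod_j(z_j/r_j)^{v_j^i}$ are meromorphic on $X$, with divisors $\sum_jv_j^iD_j$. They identify $X\setminus\bigcup D_j$ with $(\C^*)^n$, and $L$ with $(S^1)^n$.

Complex conjugation descends to an involution $\tau$ of $X$. It preserves $L$, and its fixed set is the connected Lagrangian $R$. Thus $R\cap L=\{\pm1\}^n$, and we label the point $x=(-1)^\epsilon$ by $\epsilon\in(\Z_2)^n$. Put $G=K\cap\{\pm1\}^m$. Then
\begin{equation}\label{cover}
R=(N\cap\R^m)/G.
\end{equation}
Indeed, if $z\in N$ and $\bar z=kz$ with $k\in K$, then $hz$ is real for any square root $h\in K$ of $k$. If $z$ and $kz$ are both real, then $k^2=1$ by freeness.

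\section{The Floer Complex of $(R,L_c)$}

Identify $\R\times[0,1]$ with the closed upper half disc minus $\pm1$ by $z=\tanh(\pi(s+it)/4)$. A \emph{strip} from $p$ to $q$ for a Lagrangian pair $(Y_0,Y_1)$ is a holomorphic map that sends the diameter to $Y_0$ and the semicircle to $Y_1$, and tends to $p$ at $-1$ and to $q$ at $1$. Its \emph{index} is the Fredholm index of the linearized operator, and it is \emph{regular} if that operator is onto.

The Floer complex of $(R,(L,\LL_\rho))$ is $\bigoplus_{p\in R\cap L}\Hom(\LL_\rho|_p,\F)\otimes\Lambda$, with differential
\begin{equation}\label{diff}
\alpha\longmapsto\sum_uT^{\omega(u)}\,\alpha\circ\mathrm{par}(u)\qquad\text{for }\alpha\in\Hom(\LL_\rho|_p,\F).
\end{equation}
The sum runs over index one strips starting at $p$, up to translation. The map $\mathrm{par}(u)$ is parallel transport along the semicircle, from the end point back to $p$.

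Recall that the holomorphic functions on the disc that are continuous up to the boundary and have modulus one there are the finite Blaschke products. We call one \emph{real} if it is real on the diameter.

\begin{lemma}\label{up}
The strips for $(\R^m,\tL)$ are the maps $w=(r_1B_1,\dots,r_mB_m)$, where the $B_j$ are real Blaschke products. Each is regular, with index $\sum\deg B_j$ and area $\frac12\sum E_j\deg B_j$.
\end{lemma}

\begin{proof}
Schwarz reflection in the diameter gives the description and the area. The linearized operator is a direct sum of $m$ operators on line bundles. In the $j$th one, the boundary condition is $\R$ on the diameter and $iB_j\R$ on the semicircle. The latter line starts at $i\R$ and turns through the angle $\pi\deg B_j$, so the index is $\deg B_j$. A Cauchy--Riemann operator of non-negative index on a line bundle over the strip is onto \cite[Sections 11 and 13]{Se}.
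\end{proof}

\begin{lemma}\label{down}
Every strip $u$ for $(R,L)$ equals $\Pi\circ w$ for a strip $w$ for $(\R^m,\tL)$ with image in $U$, and $w$ is unique up to $G$. The strips $u$ and $w$ have the same area and index, and $u$ is regular.
\end{lemma}

\begin{proof}
Extend $u$ to the disc by $u(\bar z)=\tau u(z)$; its boundary then lies on $L$. Let $B_j$ be a real Blaschke product whose zeros form the conjugation-invariant divisor $u^*D_j$. The function $(x_i\circ u)/\prod_jB_j^{v_j^i}$ has no zeros or poles and has modulus one on the circle. It is therefore a constant, and being real it is $\pm1$. Absorb this sign into $B_i$, and put $w=(r_1B_1,\dots,r_mB_m)$.

The coordinates of $w$ that vanish at $z$ correspond to the divisors through $u(z)$, so $w(z)\in U$. We have $\Pi\circ w=u$ off a finite set, hence everywhere. Any other lift has the same zeros, so it differs from $w$ by constant signs, and these form an element of $G$. Retracting $U$ onto $N$ along $\exp(i\kk)$ changes neither the boundary of the disc $w$ nor its projection. So the areas agree.

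Finally, the action of $K_\C$ gives an exact sequence of holomorphic bundles over the strip,
\begin{equation}\label{euler}
0\to\kk\otimes\C\to w^*T\C^m\to u^*TX\to0.
\end{equation}
The boundary conditions also form exact sequences. On the trivial bundle $\kk\otimes\C$ they are $i\kk$ along the diameter and $\kk$ along the semicircle. These are constant and transverse, so $\bar\partial$ is invertible on that bundle. Hence the linearized operators of $w$ and $u$ have isomorphic kernels and cokernels.
\end{proof}

\begin{theorem}\label{count}
For any compact toric manifold, the complex (\ref{diff}) is isomorphic to $(C,\delta)$, and $\delta^2=W\cdot\id$.
\end{theorem}

\begin{proof}
By Lemma \ref{up}, an index one strip in $\C^m$ has one $B_j$ equal to $\pm z$ after translation, and all the others equal to $\pm1$. Its image lies in $U$. By Lemma \ref{down}, the index one strips starting at $p\in R\cap L$ are therefore
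$$u_j(z)=(-z)^{v_j}\cdot p\qquad(j=1,\dots,m),$$
written in the coordinates $x$. The strip $u_j$ has area $E_j/2$ and joins $\epsilon$ to $\epsilon+v_j$.

Squaring is an automorphism of $\F$, so $\sigma=\sqrt\rho$ is again a homomorphism. The pullback of $\LL_\sigma$ under the map $x\mapsto x^2$ of $L$ is $\LL_\rho$. This map sends all of $R\cap L$ to one point, and so identifies all the fibers $\LL_\rho|_p$. It sends the semicircle of $u_j$, traversed from $1$ to $-1$, to a loop in the class $v_j$. Thus $\mathrm{par}(u_j)=\sigma^{v_j}$, which gives (\ref{complex}).

The $f_j$ are commuting involutions and the characteristic is two, so $\delta^2=W\cdot\id$.
\end{proof}

\section{Hamiltonian Invariance}

In this section we prove Theorem \ref{inv}. Extend $H_t\circ\Pi$ from $N$ to a compactly supported $K$-invariant function $\tH_t$ on $\C^m$. Its flow preserves $N$ and covers the flow of $H$. A \emph{chord} is a time-one orbit $\gamma$ of $\tH$ from $\R^m$ to $\tL$. The following lemma is essentially the lifting argument of \cite[Section 3]{AM}.

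\begin{lemma}\label{chords}
The chords are non-degenerate, $G$ acts freely on their end points, and $\gamma\mapsto\Pi(\gamma(1))$ identifies the set of $G$-orbits of chords with $\phi(R)\cap L$.
\end{lemma}

\begin{proof}
A chord ends in $\tL\subset N$, so it lies in $N$ and starts in $N\cap\R^m$. Since $\tL$ is the full preimage of $L$ in $N$, the last two claims follow from (\ref{cover}).

Suppose the linearized flow carries $\xi\in\R^m$ into $T\tL$. Then $\xi\in TN$. Its projection lies in $TR\cap d\phi^{-1}(TL)=0$, so $\xi\in\kk\cdot\gamma(0)\subset i\R^m$. Hence $\xi=0$.
\end{proof}

Choose $G$-invariant $\omega_0$-compatible almost complex structures $J_t$ that are standard outside a compact set, with $J_1$ standard everywhere. We consider solutions of
\begin{equation}\label{floer}
\partial_su+J(\partial_tu-X_{\tH}(u))=0,\qquad u(s,0)\in\R^m,\quad u(s,1)\in\tL,
\end{equation}
that converge to chords $\gamma_\pm$ as $s\to\pm\infty$. As usual, three versions are needed:
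\begin{itemize}
\item[(a)] Floer's equation, with $(\tH,J)$ independent of $s$;
\item[(b)] continuation equations, in which $(\tH,J)$ depends on $s$ and interpolates between two data of type (a);
\item[(c)] one-parameter families of type (b), joining the concatenation of two opposite continuations to an equation of type (a).
\end{itemize}
In (b) and (c) we again take $\tH$ compactly supported in $\C^m$, both $\tH$ and $J$ invariant under $G$, and $J$ standard at infinity and for $t=1$.

With the convention $\omega_0(\cdot,X_{\tH})=d\tH$, a solution is given the weight $T^{E(u)}$, where
$$E(u)=\int u^*\omega_0+\int_0^1\tH_{-\infty,t}(\gamma_-(t))\,dt-\int_0^1\tH_{+\infty,t}(\gamma_+(t))\,dt.$$
This number is homotopy invariant and additive under breaking. It differs from the energy $\int|\partial_su|^2$ by a uniformly bounded amount.

\begin{lemma}\label{trans}
For generic $G$-invariant data, all solutions of (a) and (b), and all parametrized solutions of (c), are regular.
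\end{lemma}

\begin{proof}
We follow the equivariant form of the argument of \cite{FHS} given in \cite[Section 5c]{KS}; compare \cite[Proposition 2.19]{BLM}. It suffices to find, for each solution $u$, an open set of points at which an invariant perturbation acts on $u$ as an arbitrary local perturbation would. By Lemma \ref{chords}, for $g\neq1$ the solution $gu$ is neither $u$ nor a translate of $u$.

In (b) and (c), unique continuation then shows that $u(s,t)$ has trivial stabilizer for a dense open set of $(s,t)$. At such a point we perturb $\tH_{s,t}$ near the orbit $G\cdot u(s,t)$.

In (a), stationary solutions are regular by non-degeneracy. For any other solution, the points with $\partial_su\neq0$ and $u(s,t)\neq u(s',t)$ for all $s'\in[-\infty,\infty]\setminus\{s\}$ form a dense open set \cite[Theorem 4.3]{FHS}. For $g\neq1$, so do the points with $u(s,t)\notin gu([-\infty,\infty],t)$. To see density, recall that the zeros of $\partial_su$ are isolated, as are the points where $u(s,t)=g\gamma_\pm(t)$. If density failed, Baire's theorem would give an open set on which $u(s,t)=gu(\theta(s,t),t)$ with $\theta$ smooth. Substituting in (\ref{floer}) gives $\partial_s\theta=1$ and $\partial_t\theta=0$. By unique continuation $gu$ would be a translate of $u$, which is false. At a point with $0<t<1$ in all these sets, we perturb $J_t$ near $G\cdot u(s,t)$.
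\end{proof}

We use the following standard results \cite{Fl,Oh,Se}, whose proofs do not involve monotonicity.
\begin{itemize}
\item A sequence of solutions of fixed index and bounded energy, with images in a compact set, has a subsequence converging to a broken solution with sphere and disc bubbles, of the same total index.
\item A once-broken configuration of rigid regular solutions is the limit of exactly one end of a one-dimensional moduli space.
\item The same holds for a stationary solution $\gamma$ of (a) with a regular disc of Maslov index two attached at $\gamma(1)$, provided $\gamma(1)$ is a regular value of the boundary evaluation map of such discs \cite[Addendum]{Oh}.
\end{itemize}

\begin{lemma}\label{compact}
Take regular data. Consider solutions of bounded energy, with index at most $2$ in (a), at most $1$ in (b), or at most $0$ in (c). They stay in a compact set. Bubbling occurs only in (a), in index two, and the limit is then a stationary solution with one disc of Maslov index two on $\tL$.
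\end{lemma}

\begin{proof}
Take a closed ball centered at the origin that contains $N$ and outside which the data are standard. The part of the strip mapped outside the ball is bounded and misses $t=1$. There $u$ is holomorphic and extends by reflection across $t=0$. By the maximum principle for $|u|^2$, this part is empty.

By exactness there are no sphere bubbles and no disc bubbles on $\R^m$. A disc bubble on $\tL$ is holomorphic for the standard structure. It is thus a tuple of Blaschke products, with Maslov index $2\sum\deg B_j\geq2$. So bubbling lowers the index of the remaining broken solution by at least two. By regularity, this remaining index is at least $0$ in (b) and at least $-1$ in (c). In (a) it is at least $0$, with equality only for a stationary solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Equip $\tL$ with the local system $\Pi^*\LL_\rho$, and put
$$\widetilde C(H)=\bigoplus_\gamma\Hom(\Pi^*\LL_\rho|_{\gamma(1)},\F)\otimes\Lambda.$$
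Define $\tilde\delta$ as in (\ref{diff}), using index one solutions of (a) with the weights $T^{E(u)}$. By Lemma \ref{compact}, the sum converges in $\Lambda$.

Exactly $m$ discs of Maslov index two pass through each point of $\tL$, one in each coordinate direction. They are regular, since their linearized operators are sums of rank one operators of non-negative Maslov index. Their evaluation map is equivariant for the transitive action of $(S^1)^m$ on $\tL$, so it is a submersion. The $j$th disc has area $E_j$ and holonomy $\rho^{v_j}$. Counting the ends of the index two moduli spaces therefore gives $\tilde\delta^2=W\cdot\id$.

There is no bubbling in (b) or (c). So for any two sets of data, (b) gives maps in both directions that commute with $\tilde\delta$, and (c) gives homotopies between their composites and the identity.

All these maps commute with $G$, so they descend to the spaces of coinvariants. By Lemma \ref{chords}, the space of coinvariants of $\widetilde C(H)$ is $C(H)$. The induced operator $\delta_H$ counts $G$-orbits of solutions.

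Finally, take $\tH=0$ and $J$ standard. These data are regular by Lemma \ref{up}. As we saw in the proof of Theorem \ref{count}, the $G$-orbits of index one strips are exactly the index one strips in $X$, with the same areas and holonomies. So $(C(0),\delta_0)$ is the complex (\ref{diff}), which is $(C,\delta)$.
\end{proof}

\section{Applications}

In this section $X$ is any compact toric manifold, and $W$ need not vanish. Put $a_j=\sqrt{\rho^{v_j}}\,T^{E_j/2}$, so that $\sqrt W=\sum a_j$. In characteristic two the operator
$$d=\delta+\sqrt W\cdot\id$$
always squares to zero, and $d=\delta$ when $W=0$. Adding $\sqrt W\cdot\id$ to both differentials preserves chain maps and homotopies. So Theorem \ref{inv} gives the following bound.

\begin{corollary}\label{bound}
If $\phi$ is Hamiltonian and $\phi(R)$ is transverse to $L_c$, then
$$\sharp\big(\phi(R)\cap L_c\big)\geq\dim H(C,d).$$
\end{corollary}

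The complex (\ref{complex}) for $X\times X$ is $(C,d)\otimes(C,d)$. Hence this is the square root bound of \cite[Theorem 1.3]{AA}, which was obtained there by the product trick of \cite{AM}.

Next we recover the criterion of \cite[Theorem 1.2]{AA}. Let $Z_i=\sum_jv_j^i\rho^{v_j}T^{E_j}$ be the logarithmic derivatives of $W$ with respect to $\rho$.

\begin{theorem}
$H(C,d)\neq0$ if and only if $Z_1=\dots=Z_n=0$.
\end{theorem}

\begin{proof}
Regard $C$ as the group algebra $\Lambda[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$, where $1+y_i$ is the $i$th generator of $(\Z_2)^n$. Every element of the maximal ideal $\mm$ squares to zero, so any lift of a basis of $\mm/\mm^2$ can serve as a set of variables. The operator $d$ is multiplication by
$$h=\sum_ja_j\Big(1+\prod_i(1+y_i)^{v_j^i}\Big)\in\mm.$$
The coefficient of $y_i$ in $h$ is $\sqrt{Z_i}$. If some $Z_i\neq0$, then $h$ can be taken as one of the variables, and the complex is acyclic.

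It remains to show that the cohomology is non-zero for every $h\in\mm^2$. We use induction on $n$, the case $n=0$ being clear. Write $h=h'+y_nh''$, with $h'$ and $h''$ in the algebra $C'$ of the other variables. Then $(C,h)$ is the cone of multiplication by $h''$ on $(C',h')$. By induction $H(C',h')\neq0$. Since $(h'')^2=0$, the map $h''$ is not an isomorphism on $H(C',h')$. So the cone is not acyclic.
\end{proof}

\begin{example}\normalfont
For the Clifford torus in $\C P^n$ with $\rho=1$, the element $h$ is a non-zero multiple of the sum of the elementary symmetric polynomials of degrees $2,\dots,n$. Its quadratic part is an alternating form of rank $2\lfloor n/2\rfloor$.

Suppose in general that $h=h_0+h_1y_1+h_2y_2+h_3y_1y_2\in\mm^2$, where the $h_i$ involve only the other variables and $h_3$ is a unit. Then
$$h=(h_3y_1+h_2)(y_2+h_1/h_3)+(h_0+h_1h_2/h_3).$$
After a change of variables, this splits off a tensor factor $(\Lambda[y_1,y_2]/(y_1^2,y_2^2),\,y_1y_2)$ with two-dimensional cohomology, and lowers the rank of the quadratic part by two. In our example we can do this $\lfloor n/2\rfloor$ times. At most one variable remains, with zero differential. So $\dim H(C,d)=2^{\lceil n/2\rceil}$, and Corollary \ref{bound} gives \cite[Theorem 1.1]{AA}.
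\end{example}

\section{Comparison with the Virtual Floer Complex}

Now let $X$ be Fano, with its toric complex structure. Non-constant holomorphic spheres have $c_1>0$, so the theory of \cite{FOOO} is available in characteristic two \cite{FOOOZ}. We recall the part of its construction that we need. The degree of a chain is its codimension. Disc classes with the same area and Maslov index are identified, and discs on $L$ are weighted by their holonomy.

\begin{enumerate}
\item A Lagrangian $Y$ has a unital filtered $A_\infty$-algebra with operations $m_{k,\beta}$ of degree $2-k-\mu(\beta)$, defined by perturbed moduli spaces of stable discs. The cohomology of $m_{1,0}$ is $H^*(Y)$.

\item A weak bounding cochain $b=\sum b_\beta T^{\omega(\beta)}$, with $\deg b_\beta=1-\mu(\beta)$, is built by induction on area \cite[Section 3.6]{FOOO}. Here $\beta$ runs over the non-zero sums of classes of stable discs. At each step
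$$o_\beta=\sum_{\substack{\beta_0+\dots+\beta_k=\beta\\(k,\beta_0)\neq(1,0)}}m_{k,\beta_0}(b_{\beta_1},\dots,b_{\beta_k})$$
is a cocycle of degree $2-\mu(\beta)$. One may take any $b_\beta$ for which $o_\beta+m_{1,0}b_\beta$ is a multiple of the unit.

\item For weak bounding cochains $b,b'$ on a transverse pair, the operator $\delta_{b,b'}$ counts stable strips, weighted as in (\ref{diff}), with components of $b$ and $b'$ inserted along the boundary \cite[Section 3.7]{FOOO}. A term with insertions of degrees $d_1,\dots,d_k$ involves only strips of index $1-\sum(1-d_i)$. An empty moduli space contributes zero, and a compact regular one contributes its ordinary count. The Floer cohomology is defined when $\delta_{b,b'}^2=0$.
\end{enumerate}

Call $b$ \emph{negative} if all its components have negative degree, that is, dimension greater than $n$. The group in Theorem \ref{main} is defined in \cite[Section 7]{AA} with cochains of this kind.

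\begin{lemma}\label{pos}
Non-constant holomorphic discs have Maslov index at least $1$ on $R$ and at least $2$ on $L$. Stable strips for $(R,L)$ have non-negative index, and those of index one are ordinary strips.
\end{lemma}

\begin{proof}
The Maslov index of a disc on $R$ is the Chern number of the sphere obtained by reflecting it. A disc on $L$ lifts to a tuple of Blaschke products, as in Lemma \ref{down}, and by (\ref{euler}) it has Maslov index $2\sum\deg B_j$. Non-constant strips have positive index by Lemmas \ref{up} and \ref{down}, and a sphere bubble contributes at least $2$.

So the only other candidate in index one is a constant strip with a disc of Maslov index one on $R$. Its double is a sphere with $c_1=1$ that meets $L$, and hence lies in no $D_j$. Its intersection numbers $k_j$ with the $D_j$ are then non-negative and sum to $1$. But $\sum k_jv_j=0$, because the divisor of each $x_i$ on the sphere has degree zero. This is impossible, since no $v_j$ vanishes.
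\end{proof}

The next proof uses the involution on discs from \cite{inv}, but only in Maslov index one, and the degree count of \cite[Section 6]{AA}.

\begin{theorem}\label{compare}
Both $R$ and $(L,\LL_\rho)$ admit negative weak bounding cochains. For any such pair $b,b'$ we have $\delta_{b,b'}=\delta$.
\end{theorem}

\begin{proof}
If $\mu(\beta)\geq2$, then $o_\beta$ has degree at most zero. As the Lagrangian is connected, $o_\beta$ is cohomologous to a multiple of the unit. So $b_\beta$ exists, and its degree is negative. By Lemma \ref{pos}, the only remaining case is $\mu(\beta)=1$ on $R$, and then $o_\beta=m_{0,\beta}$.

In that case the moduli space of discs with a marked point at $1$ contains no nodal curves. It carries the involution $u\mapsto\tau u(\bar z)$, which preserves the evaluation map. If $\hat u$ is the double of $u$, the involution sends $u$ to $\hat u(1/z)$, the other half of the same sphere. Since $c_1(\hat u)=1$, the sphere is not a multiple cover, so its two halves are not reparametrizations of each other. Thus the involution is free. It lifts to the Kuranishi structure \cite{inv}, and we use a perturbation pulled back from the quotient. Every simplex of $m_{0,\beta}$ then occurs twice. Hence $m_{0,\beta}=0$, and we take $b_\beta=0$.

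For negative $b$ and $b'$, a term of $\delta_{b,b'}$ with $k\geq1$ insertions needs stable strips of index at most $1-2k<0$. By Lemma \ref{pos} there are none. The term with no insertions counts stable strips of index one. These are the finitely many regular strips of Theorem \ref{count}, so $\delta_{b,b'}=\delta$.
\end{proof}

Since $\delta^2=W\cdot\id$, the Floer cohomology in the sense of \cite{FOOO} is defined exactly when $W=0$, and it is then $H(C,\delta)$. This proves Theorem \ref{main} with that definition as well.

\begin{thebibliography}{99}

\bibitem{AM} M. Abreu and L. Macarini, \emph{Remarks on Lagrangian intersections in toric manifolds}, Trans. Amer. Math. Soc. 365 (2013); arXiv:1105.0640.

\bibitem{A} G. Alston, \emph{Lagrangian Floer homology of the Clifford torus and real projective space in odd dimensions}, J. Symplectic Geom. 9 (2011); arXiv:0902.0197.

\bibitem{AA} G. Alston and L. Amorim, \emph{Floer cohomology of torus fibers and real Lagrangians in Fano toric manifolds}, Int. Math. Res. Not. (2012); arXiv:1003.3651.

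\bibitem{BLM} E. Bao, T. Lawson and C. Y. Mak, \emph{Localization of Lagrangian Floer homology for $\Z_p$-actions}, arXiv:2610.14468.

\bibitem{CO} C.-H. Cho and Y.-G. Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. 10 (2006).

\bibitem{Fl} A. Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. 28 (1988).

\bibitem{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).

\bibitem{Fr} U. Frauenfelder, \emph{The Arnold--Givental conjecture and moment Floer homology}, Int. Math. Res. Not. (2004); arXiv:math/0309373.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Intersection Floer Theory: Anomaly and Obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem{ch8} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Chapter 8 of the 2006 preprint version of \cite{FOOO}.

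\bibitem{toric} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Floer theory on compact toric manifolds I}, Duke Math. J. 151 (2010).

\bibitem{FOOOZ} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Floer theory over integers: spherically positive symplectic manifolds}, Pure Appl. Math. Q. 9 (2013); arXiv:1105.5124.

\bibitem{inv} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Antisymplectic involution and Floer cohomology}, Geom. Topol. 21 (2017); arXiv:0912.2646.

\bibitem{Gu} V. Guillemin, \emph{Moment Maps and Combinatorial Invariants of Hamiltonian $T^n$-spaces}, Birkh\"auser, 1994.

\bibitem{KS} M. Khovanov and P. Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002).

\bibitem{Oh} Y.-G. Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. 46 (1993); Addendum, 48 (1995).

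\bibitem{Se} P. Seidel, \emph{Fukaya Categories and Picard--Lefschetz Theory}, European Mathematical Society, 2008.

\bibitem{Wo} C. Woodward, \emph{Gauged Floer theory of toric moment fibers}, Geom. Funct. Anal. 21 (2011); arXiv:1004.2841.

\end{thebibliography}

\end{document}
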